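\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof of the Wasserstein-2 bound in normal approximation under local dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We give a short, self-contained proof of Fang's Wasserstein-2 bound in the central limit theorem for locally dependent summands.
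The hypotheses are unchanged and the constants are explicit.
We apply Stein's method to a single test function, built from the quantile coupling.
The derivative of this function is controlled by the distance being estimated, which allows the third-moment term to be absorbed.
No intermediate approximating law and no limit theorem for independent summands is needed.

\section{Introduction}

For $p\geq 1$, the Wasserstein-$p$ distance between two laws $\mu$ and $\nu$ on $\R$ is
\[
\cW_p(\mu,\nu)=\inf\big\{(\E|X-Y|^p)^{1/p}:\ \cL(X)=\mu,\ \cL(Y)=\nu\big\}.
\]
We are concerned with the case where $\nu=N(0,1)$ and $\mu$ is the law of a standardized sum $W$ of locally dependent random variables.
For such sums, the method of \citet{St72} gives bounds in $\cW_1$ \citep{BKR89} and in the Kolmogorov distance \citep{CS04}.
For independent summands, optimal rates in $\cW_p$ are due to \citet{Ri09} for $1<p\leq 2$ and to \citet{Bo18} for general $p$.

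\citet{Fa19} proved that, under local dependence,
\begin{equation}\label{intro}
\cW_2(\cL(W),N(0,1))\leq C\big(|\beta|+\gamma^{1/2}\big),
\end{equation}
where $C$ is an absolute constant, $\beta$ is the third moment of $W$, and $\gamma$ is a sum of fourth-order moments over neighborhoods.
The starting point of that proof is Rio's inequality, which bounds $\cW_2^2$ by a multiple of Zolotarev's distance of order 2, that is, by a supremum over all test functions $h$ with $1$-Lipschitz derivative.
For a general such $h$, the error in the normal approximation of $\E h(W)$ contains a term of order $|\beta|$.
A direct application therefore gives $|\beta|^{1/2}$ in place of $|\beta|$.
To cancel this term, Fang constructs a sum of i.i.d.\ variables with the same third moment as $W$, expands its expectations by a theorem of \citet{Ba86}, and compares it with the normal law by the theorem of Rio and Bobkov.
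This adapts the Poisson approximation in \citet{Ri09}.
The passage through an i.i.d.\ sum is also used by \citet{LA23}, who treat all $p\geq 1$, and by \citet{HL26}, who treat $p=2$ under weak dependence.
\citet{FK23} take a different route, at the price of a logarithmic factor.

We show that the term of order $|\beta|$ does not have to be cancelled.
Let $Z\sim N(0,1)$, and let $\delta$ be the $L^2$ distance between $W$ and $Z$ in their quantile coupling.
We construct one function $h$, with $1$-Lipschitz derivative, such that
\begin{equation}\label{two}
\E h(W)-\E h(Z)\geq \frac{\delta^2}{4}
\qquad\text{and}\qquad
\E h'(Z)^2\leq \delta^2 .
\end{equation}
The first inequality is Rio's, with an explicit test function.
The second shows that, for this $h$, the third-moment term is only of order $|\beta|\delta$.
Stein's method then gives $\delta^2\leq 11|\beta|\delta+16\gamma$, and \eqref{intro} follows.
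To our knowledge, this use of the second inequality in \eqref{two} is new.
It removes the auxiliary sum, Barbour's expansion and the Rio--Bobkov theorem from the argument.
The remaining ingredients are proved in full, and their sources are indicated where they appear.

Section 2 states the theorem and an application.
Section 3 contains the proofs.

\section{Main results}

\subsection{The Wasserstein-2 bound under local dependence}

Let $(X_i)_{i\in I}$ be a finite family of centered random variables whose sum $W$ satisfies $\E W^2=1$.
Suppose that we are given subsets $A_i\subset A_{ij}\subset A_{ijk}$ of $I$, for $i\in I$, $j\in A_i$ and $k\in A_{ij}$, with the following properties.
\begin{enumerate}
\item[(LD1):] $X_i$ and $(X_l)_{l\notin A_i}$ are independent.
\item[(LD2):] $(X_i,X_j)$ and $(X_l)_{l\notin A_{ij}}$ are independent.
\item[(LD3):] $(X_i,X_j,X_k)$ and $(X_l)_{l\notin A_{ijk}}$ are independent.
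\end{enumerate}
In the sums $\sum_{i,j}$, $\sum_{i,j,k}$ and $\sum_{i,j,k,l}$, the indices always range over $i\in I$, $j\in A_i$, $k\in A_{ij}$ and $l\in A_{ijk}$.
Put
\begin{align*}
\beta&=\sum_{i,j}\Big\{\sum_{k\in A_i}\E X_iX_jX_k+2\sum_{k\in A_{ij}\setminus A_i}\E X_iX_jX_k\Big\},\\
\gamma_1&=\sum_{i,j,k,l}\E|X_iX_jX_kX_l|,\\
\gamma_2&=\sum_{i,j,k,l}\E|X_iX_j|\,\E|X_kX_l|,\\
\gamma_3&=\sum_{i,j,k,l}\E|X_iX_jX_k|\,\E|X_l|.
\end{align*}

\begin{theorem}\label{t1}
If {\rm (LD1)--(LD3)} hold, then
\begin{equation}\label{main}
\cW_2(\cL(W),N(0,1))\leq 11|\beta|+4(\gamma_1+\gamma_2+\gamma_3)^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
This is Theorem 2.1 of \citet{Fa19}, with numerical values in place of an unspecified constant.
We have not optimized them.
\end{remark}

\begin{remark}
The bound extends to countable $I$, provided that the series defining $\beta$ converges absolutely and that $W$ is the $L^2$ limit of $W_J=\sum_{i\in J}X_i$ along a sequence of finite sets $J\uparrow I$.
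Indeed, apply \eqref{main} to $W_J/(\E W_J^2)^{1/2}$, with all neighborhoods intersected with $J$, and pass to the limit.
\end{remark}

\subsection{Application to dependency graphs}

A graph on $I$ is a \emph{dependency graph} for $(X_i)$ if the subfamilies indexed by two disjoint sets are independent whenever no edge joins these sets.

\begin{corollary}\label{c1}
Let $(X_i)_{i\in I}$ be a finite family of centered random variables with finite fourth moments, whose sum $W$ satisfies $\E W^2=1$.
If the family has a dependency graph with all degrees at most $D-1$, then
\[
\cW_2(\cL(W),N(0,1))\leq 11|\E W^3|+17\Big(D^3\sum_{i\in I}\E X_i^4\Big)^{1/2}.
\]
\end{corollary}

\begin{remark}
For $m$-dependent sequences one may take $D=2m+1$.
For independent summands, $D=1$, and $|\E W^3|=|\sum_i\E X_i^3|\leq(\sum_i\E X_i^4)^{1/2}$ by the Cauchy--Schwarz inequality.
Thus the $\cW_2$ bound of \citet{Ri09}, an input to the original proof of Theorem \ref{t1}, is here a consequence, up to the value of the constant.
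\end{remark}

\section{Proofs}

Throughout, $Z$ is a standard normal variable, $\varphi$ is its density and $\Phi$ is its distribution function.

\subsection{Preliminaries}

The first lemma constructs the test function.
It uses the device of \citet{Mi62}, by which a monotone graph, rotated through $45$ degrees, becomes the graph of a $1$-Lipschitz function, and the extension formula of \citet{Mc34}.
The constant $1/4$ is the one in Rio's inequality.
\citet{BB25} proved that inequality in every dimension by a duality argument, and showed that $1/4$ is sharp.

\begin{lemma}\label{l1}
For every nondecreasing $T:\R\to\R$, there is a function $h$ with $1$-Lipschitz derivative such that, for all $z\in\R$,
\begin{equation}\label{test}
h(T(z))-h(z)\geq \tfrac14\,(T(z)-z)^2
\qquad\text{and}\qquad
|h'(z)|\leq |T(z)-z|.
\end{equation}
\end{lemma}

\begin{proof}
Let $m(z)=(T(z)+z)/2$ and $d(z)=(T(z)-z)/2$.
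Since $T(z)-T(y)$ and $z-y$ never have opposite signs, we have $|d(z)-d(y)|\leq|m(z)-m(y)|$.
Hence
\[
g(x)=\inf_{y\in\R}\big\{d(y)+|x-m(y)|\big\}
\]
satisfies $g(m(z))=d(z)$ for all $z$, and is finite and $1$-Lipschitz.
Let $h(x)=\int_0^xg(t)\,dt$.
Fix $z$ and write $m=m(z)$, $d=d(z)$, so that $z=m-d$ and $T(z)=m+d$.
For every real $s$, we have $|g(m+sd)-d|\leq|sd|$.
Taking $s=-1$ gives $|h'(z)|\leq 2|d|$.
Moreover,
\[
h(m+d)-h(m-d)=d\int_{-1}^1 g(m+sd)\,ds\geq d^2\int_{-1}^1(1-|s|)\,ds=d^2. \qedhere
\]
\end{proof}

The second lemma solves the Stein equation.
The formula for the solution comes from the generator method of \citet{Ba90} and \citet{Go91}.
A Lipschitz bound on $f''$ is contained in Lemma 6 of \citet{Ba86}, and \citet{Da08} obtained the sharp constant.
We derive the bound by differentiating the equation, in the manner of \citet{DGV17}.
We use the integration by parts formula $\E Zu(Z)=\E u'(Z)$, valid when $u$ is locally Lipschitz and $u'$ has polynomial growth.

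\begin{lemma}\label{l2}
If $h'$ is $1$-Lipschitz, then the equation
\begin{equation}\label{stein}
f'(w)-wf(w)=h(w)-\E h(Z)
\end{equation}
has a solution $f\in C^2(\R)$ such that $f''$ is $4$-Lipschitz and
\begin{equation}\label{mean}
|\E f''(Z)|\leq \big(2\,\E h'(Z)^2\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The derivative $h''$ exists almost everywhere, and $|h''|\leq 1$.
Put $Y_s=sw+\sqrt{1-s^2}\,Z$ and define
\begin{equation}\label{sol}
f(w)=-\int_0^1\E h'(Y_s)\,ds,
\qquad\text{so that}\qquad
f'(w)=-\int_0^1 s\,\E h''(Y_s)\,ds.
\end{equation}
Thus $f\in C^1(\R)$ and $|f'|\leq 1/2$.
For $0<s<1$, integration by parts gives
\[
\frac{d}{ds}\E h(Y_s)=w\,\E h'(Y_s)-s\,\E h''(Y_s),
\]
and integrating over $s$ yields \eqref{stein}.

By \eqref{stein}, $f\in C^2(\R)$, and $f''=wf'+f+h'$ is locally Lipschitz with at most linear growth.
Differentiating once more, we have almost everywhere
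\[
f'''-wf''=q,\qquad\text{where } q=2f'+h'' \text{ and } |q|\leq 2.
\]
Equivalently, $(\varphi f'')'=\varphi q$.
Since $\varphi f''$ vanishes at $\pm\infty$, for $w>0$ we get
\[
|wf''(w)|\,\varphi(w)=w\,\Big|\int_w^\infty q(t)\varphi(t)\,dt\Big|\leq 2\int_w^\infty t\varphi(t)\,dt=2\varphi(w).
\]
The case $w<0$ is symmetric.
Hence $|f'''|\leq|wf''|+|q|\leq 4$ almost everywhere.

Finally, if $w$ is replaced by a standard normal variable independent of $Z$, then each $Y_s$ is standard normal.
So \eqref{sol} and Jensen's inequality give $\E f(Z)^2\leq\E h'(Z)^2$.
Two integrations by parts give $\E f''(Z)=\E(Z^2-1)f(Z)$.
Since $\E(Z^2-1)^2=2$, the Cauchy--Schwarz inequality proves \eqref{mean}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Write $\gamma=\gamma_1+\gamma_2+\gamma_3$.
We may assume that $\gamma<\infty$.
If $X_i$ is not almost surely zero, then it is not independent of itself, so $i\in A_i$ and $\E X_i^4$ is one of the terms of $\gamma_1$.
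Hence all the $X_i$ have finite fourth moments, and all the expectations below exist.

\subsubsection{Expansion under local dependence}

The following estimate underlies Proposition 3.1 of \citet{Fa19}, and extends the first-order argument of \citet{BKR89}.
Using exact increments in place of Taylor expansions lets us obtain both parts of $\beta$ in one computation.

\begin{proposition}\label{p1}
If $f\in C^2(\R)$ and $f''$ is $L$-Lipschitz, then
\[
\Big|\E\big[Wf(W)-f'(W)\big]-\frac{\beta}{2}\,\E f''(W)\Big|\leq L\gamma.
\]
\end{proposition}

\begin{proof}
Let $W_i$, $W_{ij}$ and $W_{ijk}$ be the sums of the $X_l$ over $l$ outside $A_i$, $A_{ij}$ and $A_{ijk}$, respectively.
Let $\theta$ and $\tau$ be uniform on $[0,1]$, independent of each other and of $(X_l)_{l\in I}$.
Set $a_{ik}=\theta$ if $k\in A_i$, and $a_{ik}=1$ otherwise.
Then
\begin{equation}\label{beta}
\sum_{i,j,k}\E a_{ik}\;\E X_iX_jX_k=\frac{\beta}{2}.
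\end{equation}

By (LD1), $\E X_if(W_i)=0$.
Writing $f(W)-f(W_i)$ as an integral of $f'$, we obtain
\[
\E Wf(W)=\sum_{i,j}\E X_iX_jf'\Big(W_i+\theta\sum_{k\in A_i}X_k\Big)
=\sum_{i,j}\E X_iX_jf'\Big(W_{ij}+\sum_{k\in A_{ij}}a_{ik}X_k\Big).
\]
Let $c_{ij}=\E X_iX_j$.
By (LD1), $\sum_{i,j}c_{ij}=\E W^2=1$, so
\[
\E f'(W)=\sum_{i,j}c_{ij}\,\E f'\Big(W_{ij}+\sum_{k\in A_{ij}}X_k\Big).
\]
By (LD2), $\E X_iX_jf'(W_{ij})=c_{ij}\E f'(W_{ij})$.
Subtract this quantity from the $(i,j)$ term in each of the last two displays, and write the increments of $f'$ as integrals of $f''$.
This gives the identity
\begin{equation}\label{exact}
\E\big[Wf(W)-f'(W)\big]=\sum_{i,j,k}\Big\{\E a_{ik}X_iX_jX_kf''(U_{ij})-c_{ij}\,\E X_kf''(V_{ij})\Big\},
\end{equation}
where
\[
U_{ij}=W_{ij}+\tau\sum_{l\in A_{ij}}a_{il}X_l,
\qquad
V_{ij}=W_{ij}+\tau\sum_{l\in A_{ij}}X_l.
\]

Fix $i,j,k$ and let $R=\sum_{l\in A_{ijk}}|X_l|$.
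Each of $U_{ij}$, $V_{ij}$ and $W$ has the form $W_{ijk}+\sum_{l\in A_{ijk}}t_lX_l$ with $0\leq t_l\leq 1$, and so lies within $R$ of $W_{ijk}$.
By (LD3), the three variables $a_{ik}$, $(X_i,X_j,X_k)$ and $W_{ijk}$ are independent; in particular, $\E X_kf''(W_{ijk})=0$.
With $b=\E a_{ik}\,\E X_iX_jX_k$, it follows that
\begin{align*}
\big|\E a_{ik}X_iX_jX_kf''(U_{ij})-b\,\E f''(W_{ijk})\big|&\leq L\,\E\big[|X_iX_jX_k|R\big],\\
\big|c_{ij}\,\E X_kf''(V_{ij})\big|&\leq L\,\E|X_iX_j|\;\E\big[|X_k|R\big],\\
\big|b\,\E f''(W_{ijk})-b\,\E f''(W)\big|&\leq L\,\E|X_iX_jX_k|\;\E R.
\end{align*}
Summed over $i,j,k$, the right-hand sides equal $L\gamma_1$, $L\gamma_2$ and $L\gamma_3$.
The proposition now follows from \eqref{exact} and \eqref{beta}.
\end{proof}

\subsubsection{Choice of the test function and the final bound}

Let $T=F^{-1}\circ\Phi$, where $F^{-1}$ is the quantile function of $W$.
Then $T$ is nondecreasing and $T(Z)$ has the law of $W$, so
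\[
\cW_2(\cL(W),N(0,1))\leq\delta:=\big(\E(T(Z)-Z)^2\big)^{1/2}<\infty.
\]
Take $h$ from Lemma \ref{l1} and then $f$ from Lemma \ref{l2}.
Taking expectations in \eqref{test} gives the two inequalities in \eqref{two}.
The second of them, together with Lemma \ref{l2}, yields
\[
|\E f''(W)|\leq|\E f''(Z)|+4\,\E|T(Z)-Z|\leq(\sqrt2+4)\,\delta\leq\frac{11}{2}\,\delta.
\]
The first, together with \eqref{stein} and Proposition \ref{p1}, then yields
\[
\frac{\delta^2}{4}\leq\E h(W)-\E h(Z)=\E\big[f'(W)-Wf(W)\big]\leq\frac{11}{4}|\beta|\,\delta+4\gamma.
\]
Thus $\delta^2\leq 11|\beta|\delta+16\gamma$, which implies $\delta\leq 11|\beta|+4\gamma^{1/2}$.
This proves the theorem. \qed

\subsection{Proof of Corollary \ref{c1}}

Let $A_i$ consist of $i$ and its neighbors, and put $A_{ij}=A_i\cup A_j$ and $A_{ijk}=A_i\cup A_j\cup A_k$.
Then (LD1)--(LD3) hold.
Proposition \ref{p1} with $f(w)=w^2$ and $L=0$ shows that $\beta=\E W^3$.

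By the H\"older and arithmetic--geometric mean inequalities, each term of $\gamma_1$, $\gamma_2$ or $\gamma_3$ is at most $\frac14\E(X_i^4+X_j^4+X_k^4+X_l^4)$.
In each quadruple $(i,j,k,l)$, every index after the first is equal or adjacent to an earlier one.
There are $1\cdot2\cdot3=6$ ways to choose these earlier indices, and each choice defines a tree on the four positions.
For a given tree, fixing the index in any one position leaves at most $D^3$ quadruples.
Hence each $\gamma_r$ is at most $6D^3\sum_i\E X_i^4$.
Since $4\sqrt{18}<17$, Theorem \ref{t1} gives the result. \qed

\end{document}
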